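\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\K}{\mathbb K}
\newcommand{\g}{\mathfrak g}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\I}{\mathcal I}
\newcommand{\one}{\mathbf 1}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newtheorem{theorem}{THEOREM}
\newtheorem{proposition}{PROPOSITION}
\newtheorem{lemma}{LEMMA}

\begin{document}

\begin{center}
{\Large\bf BASIC COHOMOLOGY OF ASSOCIATIVE ALGEBRAS\\[2mm]
OVER AN ARBITRARY GROUND RING}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Over any commutative ring, we identify the basic cohomology of a unital associative algebra with that of the noncommutative Weil algebra of its Lie algebra. Over a field, its natural map to the invariant polynomials is bijective exactly when the characteristic is zero or the algebra is commutative. We also treat algebras without unit.
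\end{abstract}

\section{Introduction: The basic complex over a commutative ring}

Let $\K$ be a commutative ring, $\A$ an associative $\K$-algebra and $\g=\A_{Lie}$. We write the tensors of $B=\bigoplus_{n\ge0}\A^{\otimes n}$ as words $a_1|\dots|a_n$ of degree $n$, and denote by $B^+$ the part of positive degree. For $a\in\g$ put
\begin{align*}
b(a_1|\dots|a_n)&=\sum_{k=1}^{n-1}(-1)^k\,a_1|\dots|a_ka_{k+1}|\dots|a_n,\\
i_a(a_1|\dots|a_n)&=\sum_{k=0}^{n}(-1)^k\,a_1|\dots|a_k|a|a_{k+1}|\dots|a_n .
\end{align*}
Then $b^2=i_a^2=0$, and $L_a=bi_a+i_ab$ applies $x\mapsto[x,a]$ to each letter in turn. The graded dual $C(\A)$ of $B$ is the algebra of multilinear forms on $\A$, with differential $d\omega=\omega\circ b$. A form is {\it invariant} if it vanishes on the images of the $L_a$, and {\it basic} if it also vanishes on the images of the $i_a$. The basic forms make up a differential subalgebra $C_B(\A)$, with cohomology $H_B(\A)$.

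This cohomology is due to Dubois-Violette and Masson \cite{DM}. Their main theorem says that, if $\K=\mathbb R$ or $\mathbb C$ and $\A$ is unital, then $H_B(\A)$ is the algebra $\I_S(\g)$ of invariant polynomials, with degrees doubled. Alekseev and Meinrenken \cite{AM} later extended Chern--Weil theory to noncommutative differential algebras with a connection. They define the tensor version of the Weil algebra used below \cite[Remark 3.1]{AM}, and compare such algebras with the ordinary Weil algebra by means of a rigidity theorem \cite[Theorem 3.2]{AM}. They work in characteristic zero and build their maps by symmetrisation. Other noncommutative Weil algebras, attached to coalgebras and Hopf algebras, are studied in \cite{Cr} and \cite{DL}.

Here we remove the hypothesis on $\K$ and examine the hypothesis on the unit. Theorem 1 is a form of the theorem of \cite{DM} which holds over every commutative ring, with no finiteness or flatness assumption. Theorem 2 determines over which fields, and for which unital algebras, the answer reduces to $\I_S(\g)$. It also gives the optimal range of degrees in characteristic $p$. Theorem 3 concerns algebras without unit. In characteristic $p$ it gives a complete classification. In characteristic zero it shows that one-sided local units suffice, whereas H-unitality in the sense of Wodzicki \cite{W} does not.

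When $\K$ is a field, let $\Gamma^m\subset\A^{\otimes m}$ be the space of symmetric tensors. A homogeneous polynomial of degree $m$ is a linear form on $\Gamma^m$, and its value at $a$ is its value on $a^{\otimes m}$. Thus $\I^m_S(\g)$ is dual to the space of coinvariants $(\Gamma^m)_\g=\Gamma^m/\sum_aL_a\Gamma^m$; we place it in degree $2m$. Our assertions over a field are dual to assertions on chain complexes which commute with extension of scalars. We may therefore assume that the field is infinite, so that the $a^{\otimes m}$ span $\Gamma^m$. The comparison with polynomials is then given by a simple formula.

\begin{proposition}
Let $\K$ be a field and let $\A$ have a unit $\one$. Put
$$c(\omega)(a)=\omega(\one,a,\one,a,\dots,\one,a)$$
for $\omega$ basic of even degree, and $c(\omega)=0$ in odd degree. This defines a homomorphism of graded algebras $c:H_B(\A)\to\I_S(\g)$.
\end{proposition}

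\noindent{\bf Proof.} The polynomial $c(\omega)$ is invariant because $\one$ is central. Let $(\one|a)^n$ be the word $\one|a$ repeated $n$ times. Cancelling terms in pairs, we get
\begin{equation}\label{one}
-b\big((\one|a)^n\big)=a|(\one|a)^{n-1}=i_a\big((\one|a)^{n-1}\big).
\end{equation}
Basic forms vanish on this word. Hence $c$ vanishes on $dC_B(\A)$ and on products of two basic forms of odd degree. It is clearly multiplicative on forms of even degree. $\square$

\section{Computation by the noncommutative Weil algebra}

In this section $\K$ is any commutative ring and $\A$ has a unit $\one$.

By a {\it $\g$-complex} we mean an $\mathbb N$-graded chain complex with boundary $b$ and maps $i_a$ of degree $1$, $a\in\g$. We always put $L_a=bi_a+i_ab$, and we form tensor products with the Koszul sign rule. A homogeneous linear map is {\it equivariant} if it commutes, in the graded sense, with all $i_a$ and $L_a$. We write $f\simeq f'$ if two equivariant chain maps are joined by an equivariant homotopy. They then induce the same map on the cohomology of basic forms.

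We recall the standard properties of the tensor coalgebra $T(E)$ of a positively graded module $E$. Its coproduct $\Delta$ is deconcatenation, its counit is $\varepsilon$, and $\pr$ denotes the projection onto $E$. Let $D$ be an $\mathbb N$-graded coalgebra with $D_0=\K$. A morphism of graded coalgebras $f:D\to T(E)$ is determined by $\pr f$, which can be any map of degree $0$. Given two such morphisms, an {\it $(f,f')$-coderivation} is a homogeneous map $h$ with
$$\Delta h=(f\otimes h+h\otimes f')\Delta .$$
It is determined by $\kappa=\pr\,h$, which is again arbitrary: $h$ is $(f\otimes\kappa\otimes f')(\Delta\otimes\id)\Delta$ followed by concatenation. For instance, $b$ and $i_a$ are coderivations of $B$.

Now take $E=\g\oplus\bar\g$, where $x\in\g$ has degree $1$ and its copy $\bar x$ has degree $2$. Define endomorphisms of $E$ by
$$\partial\bar x=x,\qquad sx=\bar x,\qquad \iota_ax=\overline{[x,a]},\qquad \partial x=s\bar x=\iota_a\bar x=0 .$$
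Let $\T=T(E)$, with the coderivations $b$ and $i_a$ given by
\begin{equation}\label{two}
\pr\,b=\partial\,\pr,\qquad \pr\,i_a=a\,\varepsilon+\iota_a\pr .
\end{equation}
By applying $\pr$ one checks that $b^2=i_a^2=0$ and that $L_a$ acts on each letter in turn by $x\mapsto[x,a]$, $\bar x\mapsto\overline{[x,a]}$. The graded dual $\widetilde W(\g)$ of $\T$ is the {\it noncommutative Weil algebra}. Its definition uses only the Lie algebra $\g$. For finite-dimensional $\g$ over a field of characteristic zero, it is the algebra of \cite[Remark 3.1]{AM}.

Let $\varphi:B\to\T$ be the morphism of coalgebras such that
$$\pr\,\varphi(x)=x,\qquad \pr\,\varphi(x|y)=-\overline{xy},$$
and $\pr\,\varphi=0$ on all other words. It commutes with $b$ and $i_a$. Indeed, the commutators are $(\varphi,\varphi)$-coderivations, so it suffices to apply $\pr$. For $b$, both compositions give $-xy$ on $x|y$, and the condition on $x|y|z$ is associativity. For $i_a$, both give $a$ on the empty word and $\overline{[x,a]}$ on $x$. All other terms are zero.

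\begin{theorem}
For every commutative ring $\K$ and every unital $\K$-algebra $\A$, the map $\varphi$ is an equivariant homotopy equivalence. Its transpose therefore induces an isomorphism of graded algebras
$$H_B\big(\widetilde W(\A_{Lie})\big)\cong H_B(\A).$$
In particular $H_B(\A)$ depends only on the Lie algebra $\A_{Lie}$. Moreover it is graded commutative.
\end{theorem}

We shall compare both $B$ and $\T$ with $B\otimes\T$. The first lemma is the counterpart for $\T$ of the rigidity theorem of \cite{AM}. It needs no denominators.

\begin{lemma}
Let $D$ be a coalgebra as above which is a $\g$-complex, with $b$ and the $i_a$ coderivations. If $f,f':D\to\T$ are morphisms of coalgebras and equivariant chain maps, then $f\simeq f'$.
\end{lemma}

\noindent{\bf Proof.} Put $\rho=\pr(f-f')$. By (\ref{two}) and $\varepsilon f=\varepsilon f'$, we have $\rho b=\partial\rho$ and $\rho i_a=\iota_a\rho$. Let $h$ be the $(f,f')$-coderivation with $\pr\,h=s\rho$. The maps $f-f'$, $bh+hb$, $i_ah+hi_a$ and $L_ah-hL_a$ are $(f,f')$-coderivations. Since $\varepsilon h=0$,
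$$\pr(bh+hb)=(\partial s+s\partial)\rho=\rho,\qquad
\pr(i_ah+hi_a)=(\iota_as+s\iota_a)\rho=0,$$
and also $\pr(L_ah-hL_a)=0$. So $h$ is equivariant and $bh+hb=f-f'$. $\square$

\medskip
The usual contraction of $B^+$, which appends $\one$ to a word, is not equivariant. This can be corrected after tensoring with $\T$. Let $\pi:\T\to B$ kill the words containing a barred letter and fix the others, and put
$$\Theta=(\pi\otimes\id)\Delta:\T\to B\otimes\T .$$
The maps $\pi$ and $\Theta$ are equivariant, though they are not chain maps.

\begin{lemma}
The $\g$-complex $B^+\otimes\T$ has an equivariant contracting homotopy.
\end{lemma}

\noindent{\bf Proof.} For $w\in B^+$ of degree $n$ and $v\in\T$, put
$$H(w\otimes v)=(-1)^n\,w|\one|\Theta(v),$$
the concatenation being made in the first tensor factor. This map commutes with $L_a$. Separating the insertions made before and after the letter $\one$, we find
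\begin{align*}
i_aH(w\otimes v)&=(-1)^n(i_aw)|\one|\Theta(v)-w|\one|\Theta(i_av),\\
Hi_a(w\otimes v)&=(-1)^{n+1}(i_aw)|\one|\Theta(v)+w|\one|\Theta(i_av).
\end{align*}
Thus $H$ is equivariant.

Modulo terms of smaller degree in $\T$, we have $H(w\otimes v)=(-1)^n(w|\one)\otimes v$ and $b(w\otimes v)=bw\otimes v$. Since $b(w|\one)=(bw)|\one+(-1)^nw$, the map $G=bH+Hb$ differs from the identity by a map which strictly lowers the degree in $\T$. This difference is nilpotent in each total degree. Hence $G$ is an equivariant chain automorphism, and $G^{-1}H$ is the required contraction. $\square$

\medskip
\noindent{\bf Proof of Theorem 1.} Consider the projections $q_1=\id\otimes\varepsilon$ and $q_2=\varepsilon\otimes\id$ of $B\otimes\T$. Let $h$ be the contraction of $\ker q_2=B^+\otimes\T$ given by Lemma 2. We have $q_2\Theta=\id$. The map $z=b\Theta-\Theta b$ is equivariant, takes its values in $\ker q_2$, and satisfies $bz+zb=0$. It follows that $\sigma=\Theta-hz$ is an equivariant chain map with $q_2\sigma=\id$. The chain map $\id-\sigma q_2$ takes its values in $\ker q_2$, so $h(\id-\sigma q_2)$ is a homotopy $\sigma q_2\simeq\id$.

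By Lemma 1, $\varphi q_1\simeq q_2$. The equivariant chain map $\gamma=(\id\otimes\varphi)\Delta:B\to B\otimes\T$ satisfies $q_1\gamma=\id$ and $q_2\gamma=\varphi$. For $\psi=q_1\sigma$ we obtain
$$\varphi\psi\simeq q_2\sigma=\id,\qquad \psi\varphi=q_1\sigma q_2\gamma\simeq q_1\gamma=\id .$$

It remains to prove graded commutativity. By Lemma 1, the two projections $p_1,p_2:\T\otimes\T\to\T$ induce the same algebra homomorphism in basic cohomology. This homomorphism is injective, because $\Delta$ is an equivariant chain map and $p_1\Delta=\id$. Any two forms $\omega\circ p_1$ and $\omega'\circ p_2$ commute in the graded sense. If $\omega$ and $\omega'$ are basic cocycles, their classes therefore do so as well. $\square$

\section{Comparison with the invariant polynomials}

From now on $\K$ is a field.

\begin{theorem}
Let $\A$ be unital. Then $c:H_B(\A)\to\I_S(\g)$ is an isomorphism if and only if $\K$ has characteristic zero or $\A$ is commutative. In characteristic $p>0$ one has more precisely:
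\begin{description}
\item[(a)] $c$ is bijective in degrees $\le p$ and injective in degree $p+1$;
\item[(b)] if $\A$ is not commutative, $c$ is not surjective in degree $2p$;
\item[(c)] if $p$ is odd and $\A=M_{p+1}(\K)$, $c$ is not surjective in degree $p+1$.
\end{description}
Thus the first degree in which $c$ can fail to be bijective is $p+1$ for odd $p$, and $4$ for $p=2$.
\end{theorem}

We use the bicomplex of \cite{DM}, written on chains. It is defined for any associative $\A$, with or without unit. Put $J_{m,n}=(\Gamma^m\otimes\A^{\otimes n})_\g$, in total degree $2m+n$, and
$$b(a^{\otimes m}\otimes w)=a^{\otimes m}\otimes bw,\qquad
\delta(a^{\otimes m}\otimes w)=a^{\otimes(m-1)}\otimes i_aw,$$
with $\delta=0$ for $m=0$. The map $b\delta+\delta b$ sends $a^{\otimes m}\otimes w$ to $L_a(a^{\otimes(m-1)}\otimes w)$, so $(J,b+\delta)$ is a complex. It has two quotient complexes,
$$u:J\to J_{0,*}/\delta J_{1,*},\qquad v:J\to J_{*,0}.$$
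Their duals are $C_B(\A)$ and $\I_S(\g)$. Both are differential subalgebras of the dual $\I$ of $J$, which is the algebra of equivariant polynomial maps from $\A$ to $C(\A)$. In characteristic zero, the next lemma is dual to \cite[Proposition 4]{DM}.

\begin{lemma}
The $\delta$-homology of $J$ vanishes in bidegree $(m,n)$, $m\ge1$, if $\A$ is commutative or if $(m+n)!\ne0$ in $\K$.
\end{lemma}

\noindent{\bf Proof.} For the signed shuffle product $*$, the coalgebra $B$ is a connected graded Hopf algebra, and $i_aw=a*w$. The words of length one generate a Hopf subalgebra isomorphic to the exterior algebra $\Lambda\A$. A connected graded Hopf algebra over a field is a free module over any graded Hopf subalgebra \cite[Theorem 4.4]{MM}. Hence $(\Gamma\otimes B,\delta)$ is a direct sum of copies of the Koszul resolution $(\Gamma\otimes\Lambda\A,\delta)$ of $\K$ over $\Lambda\A$. It is therefore exact for $m\ge1$. If $\A$ is commutative, then $J=\Gamma\otimes B$ and we are done.

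Fix $N=m+n$ with $N!\ne0$. On $\Gamma^m\otimes\A^{\otimes n}=(\A^{\otimes N})^{S_m}$, the map $\delta$ is given by an element of $\K[S_N]$, namely the alternating sum of the cycles which move the $m$-th factor to the places $m,\dots,N$. So for every $\K[S_N]$-module $M$ there is a sequence
$$0\to M^{S_N}\to M^{S_{N-1}}\to\dots\to M^{S_1}\to M^{S_0}=M,$$
compatible with direct sums. The preceding argument did not use the product of $\A$. It shows that this sequence is exact when $M=V^{\otimes N}$ for any vector space $V$. If $\dim V\ge N$, this module has the regular representation as a direct summand. As $\K[S_N]$ is semisimple, the sequence is exact for every $M$. Now take $M=(\A^{\otimes N})_\g$. Averaging over $S_m$ gives $M^{S_m}=J_{m,N-m}$. $\square$

\begin{proposition}
If $\K$ has characteristic zero or $\A$ is commutative, then $u$ is a quasi-isomorphism. In characteristic $p$, the map $H_r(u)$ is always bijective for $r\le p$ and surjective for $r=p+1$.
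\end{proposition}

\noindent{\bf Proof.} The $\delta$-homology of $\ker u$ is that of $J$ for $m\ge1$, and is zero for $m=0$. Filter $\ker u$ by $m+n$ and apply Lemma 3. In the first two cases $\ker u$ is acyclic. In characteristic $p$, the conditions $m\ge1$ and $2m+n\le p$ imply $m+n<p$, so $\ker u$ has no homology in degrees $\le p$. $\square$

\medskip
The obstruction in degree $2p$ comes from the following identity, whose proof is postponed to the appendix.

\begin{lemma}
Let $\K$ have characteristic $p>0$, let $\A$ be any associative algebra and let $\xi$ be an invariant $p$-linear form on $\A$. Then
$$\xi(xy,\dots,xy)=\xi(yx,\dots,yx)\qquad\text{for all }x,y\in\A .$$
\end{lemma}

\noindent{\bf Proof of Theorem 2.} The contraction $w\mapsto-\one|w$ of $B^+$ commutes with the $L_a$. So the rows $(J_{m,\ge1},b)$ are exact, and $v$ is a quasi-isomorphism. By (\ref{one}), the formula
$$t(a^{\otimes n})=\sum_{j=0}^na^{\otimes(n-j)}\otimes(\one|a)^j$$
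defines a chain map $t:J_{*,0}\to J$. As $vt=\id$, it is a quasi-isomorphism. The map $c$ is the transpose of $H(ut)$. Proposition 2 now gives (a), and shows that $c$ is bijective in characteristic zero and for commutative $\A$.

\smallskip
{\it Proof of (b).} Choose $x,y\in\A$ and a linear form $\ell$ with $\ell(xy)\ne\ell(yx)$. The polynomial $\ell^p$ has zero derivative, so it is invariant. It takes different values at $xy$ and $yx$. On the other hand, if $\omega$ is basic of degree $2p$, then Lemma 4 applies to $\xi(a_1,\dots,a_p)=\omega(\one,a_1,\dots,\one,a_p)$ and gives $c(\omega)(xy)=c(\omega)(yx)$. So $\ell^p$ is not in the image of $c$.

\smallskip
{\it Proof of (c).} Put $k=(p+1)/2$. We show that the invariant polynomial $a\mapsto\mathrm{tr}(a^k)$ is not in the image of $c$. By Theorem 1, every class in $H_B^{2k}(\A)$ is represented by $\omega\circ\varphi$, where $\omega$ is a basic cocycle on $\T$. We first prove that
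\begin{equation}\label{three}
c(\omega\circ\varphi)(a)=(-1)^k\,\omega(\bar a^{\otimes k}).
\end{equation}
Let $z_n=\varphi((\one|a)^n)-(-1)^n\bar a^{\otimes n}$. Since $b(\bar a^{\otimes n})=i_a(\bar a^{\otimes(n-1)})$, formula (\ref{one}) gives $bz_n=-i_az_{n-1}$, and $z_0=0$. The $z_n$ lie in the subcomplex of $\T$ built on the commutative subalgebra $\K[a]$. This subcomplex is acyclic in positive degrees, and $L_a=0$ on it. Starting from $y_{-1}=y_0=0$, we can therefore solve $z_n=by_n+i_ay_{n-1}$ in it inductively, because
$$b(z_n-i_ay_{n-1})=-i_a(z_{n-1}-by_{n-1})=-i_a^2y_{n-2}=0 .$$
Thus $\omega(z_k)=0$, which is (\ref{three}).

Applying $s$ to the first letter is a contraction of the positive part of $\T$ which commutes with the $L_a$. Hence $\omega=\alpha\circ b$ with $\alpha$ invariant of degree $p$. Consider the matrix units
$$x_1=e_{12},\quad x_2=e_{23},\quad\dots,\quad x_p=e_{p1}.$$
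We claim that $\alpha(x_1*\dots*x_p)=0$. Let $w$ be a word whose letters are, in some order, matrix units $e_{j_1j_2},e_{j_2j_3},\dots,e_{j_pj_1}$ with $j_1,\dots,j_p$ distinct. Let $i$ be one of these indices and let $j\le p+1$ be the unused index. Let $w'$ be obtained from $w$ by changing the column index $i$ into $j$, and $w''$ by changing both occurrences of $i$ into $j$. Then $L_{e_{ji}}w'=w-w''$, so $\alpha(w)=\alpha(w'')$. Three such moves exchange two indices. Hence $\alpha(w)$ is unchanged by any permutation of the indices, in particular by the cyclic shift $x_r\mapsto x_{r+1}$. This shift is an even permutation of order $p$. The signed sum $\alpha(x_1*\dots*x_p)$ thus splits into groups of $p$ equal terms, which proves the claim.

As $b$ is a derivation of the shuffle product of $\T$, the claim says that
$$\omega(\bar x_1*x_2*\dots*x_p)=0 .$$
By (\ref{two}), $i_aw=a*w+D_aw$, where $D_a$ is the letter-by-letter extension of $\iota_a$. It is an odd derivation of $*$. As $\omega$ is basic, $\omega(a*w)=-\omega(D_aw)$. We use this successively for $a=x_2,x_4,\dots,x_{p-1}$. At the step $a=x_{2r}$, the only remaining letter not killed by $\iota_a$ is $x_{2r+1}$, and it is sent to $-\overline{x_{2r}x_{2r+1}}$. We obtain
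$$\omega(\bar a_1*\dots*\bar a_k)=0,\qquad\text{where }a_1=x_1,\quad a_{r+1}=x_{2r}x_{2r+1}.$$
By (\ref{three}), the coefficient of $t_1\cdots t_k$ in $c(\omega\circ\varphi)(\sum t_ra_r)$ is zero. But the $a_r$ are matrix units forming a cycle of length $k$. So the same coefficient in $\mathrm{tr}\big((\sum t_ra_r)^k\big)$ is $k$, which is not zero in $\K$. $\square$

\section{The case of algebras without unit}

We say that an associative algebra $\A$ over a field has {\it property (W)} if $u$ and $v$ are both quasi-isomorphisms. The inclusions $C_B(\A)\subset\I\supset\I_S(\g)$ then give an isomorphism of algebras $H_B(\A)\cong\I_S(\g)$. This is the mechanism of the proof in \cite{DM}. For unital $\A$, property (W) means that $c$ is bijective.

Recall that $\A$ is {\it H-unital} if $(B^+,b)$ is acyclic \cite{W}. It has {\it left local units} if for each finite subset $F\subset\A$ there is an $e\in\A$ with $ea=a$ for all $a\in F$. We do not require $e$ to be idempotent. Right local units are defined symmetrically.

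\begin{theorem}
Let $\A$ be an associative algebra over a field $\K$.
\begin{description}
\item[(a)] In positive characteristic, $\A$ has property (W) if and only if it is commutative and H-unital.
\item[(b)] In characteristic zero, $\A$ has property (W) whenever it has left local units or right local units. If $\A$ is commutative, it has property (W) if and only if it is H-unital.
\item[(c)] In characteristic zero, there is an H-unital algebra of dimension $4$ with $\dim H^6_B(\A)>\dim\I^3_S(\g)$.
\end{description}
\end{theorem}

\noindent{\bf Proof.} First let $\A$ be commutative, in any characteristic. Then $u$ is a quasi-isomorphism by Proposition 2, and $\ker v=\Gamma\otimes B^+$. The filtration of $\ker v$ by $m$ gives a spectral sequence with $E^1_{m,n}=\Gamma^m\otimes H_n(B^+)$. If $\A$ is H-unital, $\ker v$ is thus acyclic. Otherwise, let $n$ be minimal with $H_n(B^+)\ne0$. No non-zero differential reaches or leaves $E^1_{0,n}$, so $\ker v$ is not acyclic. This settles the commutative case.

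\smallskip
{\it Proof of (a).} It remains to see that (W) implies commutativity in characteristic $p$. Let $\ell$ be a linear form on $\A$. By (W), the invariant polynomial $\ell^p$ is cohomologous in $\I$ to a basic cocycle. In bidegree $(p,0)$ this reads $\ell(a)^p=\alpha(a^{\otimes(p-1)}\otimes a)$, for some linear form $\alpha$ on $J_{p-1,1}$. Composing $\alpha$ with the average over $S_{p-1}$, we get an invariant $p$-linear form $\xi$ with $\xi(a,\dots,a)=\ell(a)^p$. Lemma 4 gives $\ell(xy)=\ell(yx)$. Since $\ell$ is arbitrary, $xy=yx$.

\smallskip
{\it Proof of (b).} By Proposition 2 it suffices to show that the rows $(J_{m,\ge1},b)$ are exact. Reversal of words identifies, up to signs, the rows of $\A$ with those of the opposite algebra. So we may assume that $\A$ has left local units.

Let $n\ge1$ and $N=m+n$. Let $z\in\Gamma^m\otimes\A^{\otimes n}$ represent a cycle, so that $bz$ is a finite sum $\sum_rL_{x_r}z_r$ with $z_r\in\Gamma^m\otimes\A^{\otimes(n-1)}$. Choose $e\in\A$ such that the right ideal $R=\{a\in\A: ea=a\}$ satisfies
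$$x_r\in R,\qquad z\in R^{\otimes N},\qquad z_r\in R^{\otimes(N-1)}.$$
Computing in the unitalisation $\A^+=\K\oplus\A$, put $e'=1-(1-e)^N\in\A$. For $x\in R$ we have $e'x=x$ and $[e',x]=x(1-e)^N$. Let $h$ insert $-e'$ after the first $m$ factors. Then
$$z=bhz+hbz=bhz+\sum_rL_{x_r}hz_r+\sum_rz'_r,$$
where $z'_r$ is $z_r$ with $x_r(1-e)^N$ inserted after the first $m$ factors. We must show that $z'_r$ is zero in $J_{m,n}$. As $J_{m,n}$ is a direct summand of $(\A^{\otimes N})_\g$, it is enough to work in the latter space.

Let $\tau_j$ be right multiplication by $1-e$ on the $j$-th factor of $R^{\otimes N}$. These operators commute, and $z'_r\in\tau_{m+1}^NR^{\otimes N}$. For $k\ge1$, the element $y_k=(1-e)^k-1$ of $\A$ satisfies $[x,y_k]=x(1-e)^k$ for $x\in R$. Hence
$$L_{y_k}=\tau_1^k+\dots+\tau_N^k\qquad\text{on }R^{\otimes N}.$$
The identity $\prod_j(\tau_{m+1}-\tau_j)=0$ puts $\tau_{m+1}^N$ in the ideal generated by the elementary symmetric functions of positive degree in the $\tau_j$. In characteristic zero this ideal is generated by the power sums. Thus $z'_r\in\sum_kL_{y_k}R^{\otimes N}$, as required.

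\smallskip
{\it Proof of (c).} Let $\A$ have the basis $E_{ij}$, $i,j\in\{0,1\}$, with
$$E_{i0}E_{0l}=E_{il}$$
and all other products of basis elements zero. This algebra is associative. The map $E_{il}|w\mapsto-E_{i0}|E_{0l}|w$ is a contraction of $B^+$, so $\A$ is H-unital.

Give $E_{ij}$ the weight $(i,j)$. The product, $b$ and $\delta$ preserve weights. Write $\A=V\otimes V$ and $E_{ij}=v_i\otimes v_j$, so that $\A^{\otimes N}=V^{\otimes N}\otimes V^{\otimes N}$. Let $X$ act on $V^{\otimes N}$ as the sum over the factors of the map $v_0\mapsto v_1$, $v_1\mapsto0$. Then $L_{E_{00}}$ is multiplication by $i-j$ in weight $(i,j)$, and
$$L_{E_{10}}=-X\otimes\id,\qquad L_{E_{01}}=\id\otimes X,\qquad L_{E_{11}}=0 .$$
Hence $J$ is the direct sum of its subcomplexes $J^{(j)}$ of weight $(j,j)$.

Let $P_N^j\subset V^{\otimes N}$ be spanned by the basis tensors with $j$ factors $v_1$. Let $Z^j_N$ and $Q^j_N$ be the kernel and cokernel of $X:P_N^{j-1}\to P_N^j$. By the representation theory of $\mathfrak{sl}_2$,
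$$Z^j_N=0\quad\text{for }N\ge2j-1,\qquad Q^j_N=0\quad\text{for }N\le2j-1 .$$
Let $R^{i,j}_m$ be the part of weight $(i,j)$ of $(\Gamma^m\otimes B^+,b)$. It is an acyclic complex. Take the tensor square of the two-term complex $P_N^{j-1}\to P_N^j$, and then $S_m$-invariants. Since $Z^j_N\otimes Q^j_N=0$ for all $N$, the K\"unneth formula gives an exact sequence of $b$-complexes
$$0\to Y^j_m\to R_m^{j-1,j-1}\to R_m^{j-1,j}\oplus R_m^{j,j-1}\to R_m^{j,j}\to J^{(j)}_{m,\ge1}\to0 ,$$
where $Y^j_m$ is $(Z^j_{m+n}\otimes Z^j_{m+n})^{S_m}$ in degree $n\ge1$. Therefore
$$H_n\big(J^{(j)}_{m,\ge1},b\big)\cong H_{n-3}(Y^j_m).$$
Moreover $J^{(j)}_{m,0}=(Q^j_m\otimes Q^j_m)^{S_m}$ vanishes unless $m\ge2j$.

For $j=0,1$ all the $Y^j_m$ are zero. Hence $H_6(J^{(0)}\oplus J^{(1)})=J^{(0)}_{3,0}\oplus J^{(1)}_{3,0}$, and this is all of $J_{3,0}$.

For $j=2$, the space $Z^2_N$ is spanned by $v_1$ if $N=1$, is spanned by $v_1\otimes v_0-v_0\otimes v_1$ if $N=2$, and is zero if $N\ge3$. The complex $Y^2_0$ is acyclic, because
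$$b\big(E_{11}|E_{00}-E_{10}|E_{01}-E_{01}|E_{10}+E_{00}|E_{11}\big)=E_{11}.$$
The complex $Y^2_1$ is $\K$, placed in degree $1$, and $Y^2_m=0$ for $m\ge2$. So the $b$-homology of $J^{(2)}$ consists of one copy of $\K$ in bidegree $(1,4)$, together with the $J^{(2)}_{m,0}$ for $m\ge4$. All these terms have even total degree, and only the first has degree $6$. Thus $H_6(J^{(2)})=\K$.

By Proposition 2, $\dim H_B^6(\A)=\dim H_6(J)\ge\dim\I^3_S(\g)+1$. $\square$

\medskip
Two questions remain open here. In characteristic zero, we have no intrinsic description of all the noncommutative algebras with property (W). In characteristic $p$ and degrees above $p$, we have no general description of $H_B(\A)$ more explicit than that of Theorem 1.

\section*{Appendix: Proof of Lemma 4}

We work in the algebra $\mathcal R=(\A^+)^{\otimes p}$. For $a\in\A$, let $a^{(i)}$ be $a$ placed in the $i$-th factor, and put $\lambda(a)=\sum_ia^{(i)}$. Let $U$ be the span of the commutators $[\lambda(a),r]$ with $a\in\A$ and $r\in\mathcal R$. Extend $\xi$ to $\mathcal R$ by zero on the tensors which have a factor in $\K$. The decomposition $\A^+=\K\oplus\A$ is stable under $\g$, so this extension vanishes on $U$. It is therefore enough to prove that
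$$[x^{\otimes p},y^{\otimes p}]\in U .$$

Let $\mathcal S$ be the unital subalgebra of $\mathcal R$ generated by the $\lambda(a)$. The identity
\begin{equation}\label{four}
[ss',r]=[s,s'r]+[s',rs]
\end{equation}
shows that $[\mathcal S,\mathcal R]\subset U$. For $k\le p$, let $\mu(a_1,\dots,a_k)$ be the sum of the products $a_1^{(i_1)}\cdots a_k^{(i_k)}$ over all sequences of distinct indices. We have
$$\lambda(a_1)\,\mu(a_2,\dots,a_k)=\mu(a_1,\dots,a_k)+\sum_{j=2}^k\mu(a_2,\dots,a_1a_j,\dots,a_k).$$
By induction on $k$, all the $\mu(a_1,\dots,a_k)$ belong to $\mathcal S$.

Put $X=x^{(1)}$ and $Y=y^{\otimes p}$. Let $\sigma_k$ be the $k$-th elementary symmetric function of the commuting elements $x^{(1)},\dots,x^{(p)}$. For $0<k<p$, the elements
$$\sigma_k=\frac{1}{k!}\,\mu(\underbrace{x,\dots,x}_{k}),\qquad
Y\sigma_k=\frac{1}{k!\,(p-k)!}\,\mu(\underbrace{yx,\dots,yx}_{k},\underbrace{y,\dots,y}_{p-k})$$
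belong to $\mathcal S$, the denominators being invertible. So (\ref{four}) gives
$$[\sigma_kX^{p-k},Y]=[\sigma_k,X^{p-k}Y]+[X^{p-k},Y\sigma_k]\in U .$$
For $k=0$ we have directly
$$[X^p,Y]=-\big[\lambda(y),\,x^p\otimes y^{\otimes(p-1)}\big]\in U .$$
Finally,
$$\sum_{k=0}^p(-1)^k\sigma_kX^{p-k}=\prod_{i=1}^p\big(X-x^{(i)}\big)=0 .$$
Taking the commutator with $Y$, we get $[\sigma_p,Y]\in U$. Since $\sigma_p=x^{\otimes p}$, Lemma 4 follows. $\square$

\end{document}
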